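\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ke}{k^{\varepsilon}}
\newcommand{\Sc}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{\textbf{Fundamental groups of manifolds with positive weighted biorthogonal curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

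\begin{abstract}
In this paper, we prove that for every $n\ge4$ and every $0<\eps\le1$, each
finitely presented group is the fundamental group of a closed Riemannian
$n$-manifold on which $K(\sigma)+\eps K(\sigma')\ge1$ for all orthogonal
two-planes $\sigma,\sigma'$. The orientation character can be prescribed, and
the sectional curvature and the injectivity radius are bounded in terms of $n$
and $\eps$ alone. The statement fails for $\eps=0$. Chen and Zhang proved the
oriented case with $n=4$ and $\eps=1$, without uniform bounds. Moreover, we
show that the curvature condition survives surgery along an arbitrary framed
circle, with the metric unchanged outside a prescribed neighborhood of the
circle. This answers a question of Chen and Zhang. Finally, we show that in
dimensions at most seven it does not survive surgery along two-spheres.
\end{abstract}

\section{Introduction}\label{sec:introduction}

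Positive sectional curvature forces the fundamental group of a closed
manifold to be finite. Positive scalar curvature allows every finitely
presented group in every dimension $n\ge4$, because it is stable under
surgery of codimension at least three~\cite{GL80,SY79,Carr88}. We study a
family of conditions that joins positive biorthogonal curvature to positive
sectional curvature, and we determine where along this family the fundamental
group begins to be restricted.

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge4$ with sectional
curvature $K_g$, and let $0\le\eps\le1$. We define the \emph{weighted
biorthogonal curvature} at $x\in M$ by
\[
 \ke_g(x)=\min_{\sigma\perp\sigma'}\bigl(K_g(\sigma)+\eps K_g(\sigma')\bigr),
\]
the minimum being taken over all ordered pairs of mutually orthogonal
two-planes in $T_xM$. The inequality $k^1_g>0$ is \emph{positive biorthogonal
curvature}, and $k^0_g>0$ is positive sectional curvature. Since the pairs are
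ordered, the condition becomes stronger as $\eps$ decreases. Writing $s_g$ for
the scalar curvature, we have
\[
 K_g>0\quad\Longrightarrow\quad \ke_g>0\quad\Longrightarrow\quad
 k^1_g>0\quad\Longrightarrow\quad s_g>0 .
\]
If $\ke_g>0$ with $\eps>0$, then a negative sectional curvature is smaller in
absolute value than $\eps$ times the curvature of \emph{every} plane
orthogonal to it.

Biorthogonal curvature first appeared in the pinching theorems of
Seaman~\cite{Seaman91}; see also Costa and Ribeiro~\cite{CR14}.
Bettiol~\cite{Bettiol14,Bettiol17} found metrics with $k^1_g>0$ on
$S^2\times S^2$, showed that the condition is stable under connected sums in
all dimensions, and asked which groups it allows in dimension four. Chen and
Zhang first treated $S^2$-bundles over surfaces~\cite{CZprod}, and then proved
that every finitely presented group is the fundamental group of a closed
oriented four-manifold with $k^1_g>0$~\cite[Theorem~1.2]{CZ}. In dimension
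five, Stupovski and Torres~\cite{ST} obtained $k^1_g>0$ on all closed simply
connected spin manifolds with torsion-free homology. For sums of Ricci
eigenvalues on products of tori and spheres, see~\cite{ChenYZhang}.

The proof in~\cite{CZ} uses the Hodge decomposition of two-forms, and the fact
that $k^1_g$ behaves like a scalar curvature under conformal changes. Both
tools are tied to the case $n=4$, $\eps=1$. It is thus natural to ask the
following.

\begin{question}\label{q:main}
For which $n\ge4$ and $\eps\in[0,1]$ does every finitely presented group occur
as the fundamental group of a closed $n$-manifold with $\ke_g>0$?
\end{question}

\subsection{Main results}

The answer is that all groups occur as soon as $\eps>0$, and that they do so
with uniformly bounded geometry.

\begin{theorem}\label{thm:realization}
Let $n\ge4$ and $0<\eps\le1$. There is a constant $\Lambda=\Lambda(n,\eps)$
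with the following property. For every countable group $\Gamma$ and every
homomorphism $w\colon\Gamma\to\Z/2$, there is a complete connected Riemannian
$n$-manifold $(M,g)$ with fundamental group $\Gamma$ and orientation character
$w$ such that
\[
 \ke_g\ge1,\qquad |K_g|\le\Lambda,\qquad
 \operatorname{inj}(M,g)\ge\Lambda^{-1}.
\]
If $\Gamma$ is finitely presented, then $M$ can be taken closed.
\end{theorem}

None of the ranges can be enlarged. For $n\le3$ there are no orthogonal
two-planes, and for $\eps=0$ the group is finite by Myers' theorem. The
fundamental group of a manifold is countable, and that of a closed manifold is
finitely presented. The case $w\ne0$ provides the nonorientable version that
was expected in~\cite[Subsection~6.3]{CZ}.

The uniformity in $\Gamma$ gives new information even for $n=4$ and $\eps=1$.
Put $K_g^\perp(\sigma)=\frac12(K_g(\sigma)+K_g(\sigma^\perp))$. Strict
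$\frac14$-pinching of $K_g^\perp$ implies positive isotropic
curvature~\cite{Seaman91}, and hence a virtually free fundamental
group~\cite{CTZ}. By contrast, rescaling the metrics of
Theorem~\ref{thm:realization} gives the following.

\begin{corollary}\label{cor:pinching}
There is an absolute constant $\delta>0$ such that every finitely presented
group is the fundamental group of a closed oriented four-manifold with
$\delta\le K_g^\perp\le1$.
\end{corollary}

The geometric part of Theorem~\ref{thm:realization} is a local surgery
theorem. Surgery along an embedded circle with a normal framing replaces a
tubular neighborhood $S^1\times D^{n-1}$ by $D^2\times S^{n-2}$.

\begin{theorem}\label{thm:surgery}
Let $n\ge4$ and $0<\eps\le1$, and let $(M,g)$ be a Riemannian $n$-manifold
with $\ke_g>0$. Let $\gamma\subset M$ be an embedded circle with a normal
framing, and let $U$ be a neighborhood of $\gamma$. Then the manifold obtained
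by surgery along $\gamma$ inside $U$ carries a metric $\widehat g$ with
$\ke_{\widehat g}>0$ that equals $g$ outside $U$.
\end{theorem}

For closed oriented four-manifolds and $\eps=1$, Chen and Zhang proved this
when $\gamma$ is a geodesic~\cite[Proposition~5.1]{CZ}. For other circles they
obtained a metric unrelated to $g$ on the surgered
manifold~\cite[Theorem~1.4]{CZ}, and they asked whether a local modification
is possible~\cite[Subsection~6.3]{CZ}. Hoelzel's criterion~\cite{Hoelzel}
does not cover Theorem~\ref{thm:surgery}, since $S^{n-2}\times\R^2$ has
$\ke=0$. This distinguishes our condition from the condition $K_g>-\eps s_g$
of Sung~\cite{Sung}, which that product satisfies.

\begin{corollary}\label{cor:handlebody}
Let $n\ge4$, and let $W$ be a compact connected $(n+1)$-manifold, orientable
or not, built from handles of index at most two. Then for every $0<\eps\le1$
the boundary $\partial W$ admits a metric with $\ke_g>0$. In particular, this
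holds for
\begin{enumerate}[label=\textup{(\alph*)}]
\item the sphere bundle of every vector bundle of rank $n-1$ over a closed
surface, such as $S^{n-2}\times T^2$;
\item every closed simply connected five-manifold with torsion-free homology,
spin or not.
\end{enumerate}
\end{corollary}

The stably parallelizable four-manifolds of~\cite[Corollary~1.3]{CZ} are
boundaries of this kind. The bound on the minimal Euler characteristic that
they provide therefore persists for every $\eps>0$.

Circles cannot be replaced by two-spheres in Theorem~\ref{thm:surgery}, at
least in low dimensions. We deduce this from a theorem of Brendle, Hirsch and
Johne~\cite{BHJ}.

\begin{proposition}\label{prop:two-spheres}
Let $4\le n\le7$. Then $T^3\times S^{n-3}$ admits no metric of positive
biorthogonal curvature. It is obtained, by one surgery along a two-sphere,
from a closed manifold that admits a metric with $\ke_g>0$ for every
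$0<\eps\le1$.
\end{proposition}

In dimensions five, six and seven, positive scalar curvature thus exists on
more closed manifolds than positive biorthogonal curvature does. Whether the
same is true in dimension four is asked in~\cite[Question~1.8]{CZ}. We do not
settle that question.

\subsection{Outline of the construction}

The simplest metrics on the handle $D^2\times S^{n-2}$ are the doubly warped
products
\[
 dr^2+f(r)^2ds^2+h(r)^2g_{S^{n-2}},
\]
familiar from surgery for positive Ricci curvature~\cite{ShaYang}. The slope
$h'$ has to pass from $0$ at the center to nearly $1$ at the boundary.
Decreasing the slope is harmless. Increasing it makes the radial planes
negatively curved, and we pay for this in two different ways.

Where $h'>0$, we let the circle shrink slowly. This gives positive curvature
to the planes spanned by the circle direction and a direction in the sphere,
which suffices to raise the slope to any value below $1$.

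It remains to get from $h'\le0$ to $h'>0$. Here we use the basic idea of Chen
and Zhang~\cite{CZprod,CZ}, which is to rotate the sphere by a connection. A
single rotation adds curvature in only one direction at each point of the
sphere. We therefore apply all coordinate rotations in turn. We then
distribute the gain evenly by a deformation of the sphere that is not
conformal. As the twist is needed only once, and only near slope zero, a
second-order expansion about $\R^2\times S^{n-2}$ is enough.

To attach the handle, we make the metric a round tube near the given circle.
A conformal factor creates so much curvature there that the interpolation
error is absorbed. This takes the place of the closed geodesics and of the
local flexibility theorem~\cite{BarHanke} used in~\cite{CZ}. Finally, the
uniform bounds come from the locality of the surgery. All groups are obtained
from covering spaces of one fixed manifold, by inserting copies of finitely
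many fixed handles.

\subsection*{Organization}
Section~\ref{sec:preliminaries} contains the linear algebra of orthogonal
planes and the formulas for warped products. The round tubes are constructed
in Section~\ref{sec:tubes} and the handle in Section~\ref{sec:handle}.
Section~\ref{sec:proofs} proves Theorems~\ref{thm:realization}
and~\ref{thm:surgery} and Corollary~\ref{cor:handlebody}.
Section~\ref{sec:discussion} proves Proposition~\ref{prop:two-spheres} and
lists the problems that remain.

\section{Preliminaries on weighted biorthogonal curvature}
\label{sec:preliminaries}

From now on $n\ge4$ and $0<\eps\le1$ are fixed, $m=n-2$, and $g_S$ is the
round metric on the unit sphere $S^m$. For a real number $t$ we write
$t^\pm=\max\{\pm t,0\}$. With
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the curvature is the symmetric
bilinear form
\[
 \Sc(X\wedge Y,Z\wedge W)=g(R(X,Y)W,Z)
\]
on two-vectors. We identify a plane $\sigma$ with either of its unit
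two-vectors, so that $K_g(\sigma)=\Sc(\sigma,\sigma)$.

\subsection{Connected sums}

On $S^{n-1}\times\R$ the curvature of a plane $\sigma$ is $1-|P_\sigma e|^2$,
where $e$ is the unit vector along $\R$ and $P_\sigma$ is the orthogonal
projection. The curvatures of two orthogonal planes are thus nonnegative with
sum at least one. Hence
\begin{equation}\label{eq:cylinder}
 \ke\ge\eps\qquad\text{on } S^{n-1}\times\R .
\end{equation}

\begin{lemma}\label{lem:sums}
Every finite connected sum of copies of $S^1\times S^{n-1}$ and of the
nonorientable linear $S^{n-1}$-bundle over $S^1$ admits a metric with
$\ke_g>0$.
\end{lemma}

\begin{proof}
Both summands are quotients of $S^{n-1}\times\R$. By
Hoelzel~\cite[Theorem~A]{Hoelzel}, a curvature condition is stable under
connected sums if it is given by an open convex $\mathrm O(n)$-invariant cone
of algebraic curvature operators that contains the operator of
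$S^{n-1}\times\R$. The condition $\ke>0$ has these properties
by~\eqref{eq:cylinder}, since $\ke$ is the minimum of a compact invariant
family of linear functions.
\end{proof}

\subsection{Pairs of orthogonal planes}

Let $E=H\oplus V$ be an orthogonal splitting of a Euclidean space, and let
$e_1,e_2$ be an orthonormal basis of $H$. We write a plane as
\begin{equation}\label{eq:plane}
 \sigma=\mu\,e_1\wedge e_2+e_1\wedge u_1+e_2\wedge u_2+\omega,
 \qquad u_1,u_2\in V,\quad \omega\in\Lambda^2V .
\end{equation}
The components of a second plane $\sigma'$ are denoted by
$\mu',u_1',u_2',\omega'$.

\begin{lemma}\label{lem:planes}
Let $\sigma\perp\sigma'$, and put $\nu=|\omega|^2+|\omega'|^2$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u_1\wedge u_2=\mu\omega$;
\item $|\mu|\le|\omega'|$ and $|\mu'|\le|\omega|$;
\item $1-\nu\le|u_i|^2+|u_i'|^2\le1$ for $i=1,2$.
\end{enumerate}
\end{lemma}

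\begin{proof}
(i) This is the component of $\sigma\wedge\sigma=0$ in
$e_1\wedge e_2\wedge\Lambda^2V$.

(ii) Let $T\colon\sigma\to H$ and $T'\colon\sigma'\to H$ be the orthogonal
projections. Then $\mu^2=\det(TT^*)$. The number $|\omega'|^2$ is the Gram
determinant of the projection $\sigma'\to V$, so that
\[
 |\omega'|^2=\det(I-T'^*T')=\det(I-T'T'^*).
\]
The operators $TT^*$ and $T'T'^*$ are the compressions of $P_\sigma$ and
$P_{\sigma'}$ to $H$. Since $P_\sigma+P_{\sigma'}\le I$, we have
$0\le TT^*\le I-T'T'^*$, and taking determinants gives $\mu^2\le|\omega'|^2$.
The other inequality follows by symmetry.

(iii) We have $|P_\sigma e_1|^2=\mu^2+|u_1|^2=1-|u_2|^2-|\omega|^2$, and
likewise for $\sigma'$. Now $|P_\sigma e_1|^2+|P_{\sigma'}e_1|^2\le1$ gives
the upper bound for $i=1$ and the lower bound for $i=2$. Using $e_2$ instead
of $e_1$ gives the other two bounds.
\end{proof}

\subsection{Doubly warped products}

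Consider the metric
\begin{equation}\label{eq:warped}
 g=dr^2+f(r)^2ds^2+h(r)^2g_S .
\end{equation}
Put $e_1=\partial_r$, $e_2=f^{-1}\partial_s$ and $V=TS^m$. The four summands
in~\eqref{eq:plane} lie in eigenspaces of the curvature operator, and the
respective eigenvalues are
\begin{equation}\label{eq:eigenvalues}
 K_H=-\frac{f''}{f},\qquad K_1=-\frac{h''}{h},\qquad
 K_2=-\frac{f'h'}{fh},\qquad K_V=\frac{1-h'^2}{h^2}.
\end{equation}

\begin{lemma}\label{lem:warped}
At every point where $\eps K_V\ge K_H^-$, the metric~\eqref{eq:warped}
satisfies
\[
 \ke_g\ge\min\bigl\{\eps(K_1^++K_2^+),\ \eps K_V-K_H^-\bigr\}-K_1^--K_2^- .
\]
\end{lemma}

\begin{proof}
For $\sigma\perp\sigma'$, Lemma~\ref{lem:planes} gives
\[
 \mu^2+\eps\mu'^2\le\nu,\qquad
 \eps(1-\nu)^+\le|u_i|^2+\eps|u_i'|^2\le1,\qquad
 |\omega|^2+\eps|\omega'|^2\ge\eps\nu .
\]
Therefore
\[
 K_g(\sigma)+\eps K_g(\sigma')\ge
 (\eps K_V-K_H^-)\,\nu+\eps(K_1^++K_2^+)(1-\nu)^+-K_1^--K_2^- .
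\]
The claim follows from $\nu+(1-\nu)^+\ge1$.
\end{proof}

We shall also use the scale-invariant coordinate $\tau$ with $d\tau=dr/h$. A
dot denotes $d/d\tau$. With
\begin{equation}\label{eq:pb}
 p=\frac{\dot h}{h}=h',\qquad b=-\frac{\dot f}{f},
\end{equation}
the formulas~\eqref{eq:eigenvalues} become
\begin{equation}\label{eq:tau}
 h^2K_H=\dot b-bp-b^2,\qquad h^2K_1=-\dot p,\qquad
 h^2K_2=bp,\qquad h^2K_V=1-p^2 .
\end{equation}
The functions $p(\tau)$ and $b(\tau)$ can be prescribed freely. They determine
$h$ and $f$ up to constant factors.

\section{Surgery circles and round tubes}\label{sec:tubes}

Let $\gamma$ be an embedded circle of length $L$ in $(M,g)$. A normal framing
of $\gamma$ may be assumed orthonormal. The normal exponential map then gives
Fermi coordinates $(s,x)\in(\R/L\Z)\times\R^{n-1}$ near $\gamma$, in which the
coefficients of $g$ along $\gamma$ are $\delta_{ij}$. We put $\rho=|x|$, and
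we call
\begin{equation}\label{eq:tube}
 g_\circ=d\rho^2+ds^2+\sin^2\!\rho\;g_S
\end{equation}
the \emph{round tube}. It is locally isometric to $S^{n-1}\times\R$. It is
smooth along $\gamma$, and its coefficients there are also $\delta_{ij}$.

\begin{lemma}\label{lem:tube}
Suppose that $\ke_g>0$, and let $U$ be a neighborhood of $\gamma$. There is a
metric $\widetilde g$ with $\ke_{\widetilde g}>0$ that equals $g$ outside $U$
and is a constant multiple of $g_\circ$ near $\gamma$.
\end{lemma}

\begin{proof}
We work in a small tube $\{\rho\le\bar\rho\}\subset U$. Fix a smooth
nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on
$[2,\infty)$.

\step{Step 1. Interpolation.}
For $0<\rho_1<\bar\rho/2$, to be chosen at the end, put
\[
 \bar g=g_\circ+\chi(\rho/\rho_1)\,(g-g_\circ).
\]
The coefficients of $g-g_\circ$ are smooth and vanish along $\gamma$. Hence,
uniformly in $\rho_1$,
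\[
 \bar g_{ij}=\delta_{ij}+O(\rho),\qquad \partial\bar g_{ij}=O(1),\qquad
 \partial^2\bar g_{ij}=O(\rho^{-1}).
\]
We take $\bar\rho$ so small that $|d\rho|^2_{\bar g}\le2$. By these estimates
and~\eqref{eq:cylinder}, there are constants $c_0,C_0>0$, independent of
$\rho_1$, such that
\begin{equation}\label{eq:interpolation}
 \ke_{\bar g}\ge-\frac{C_0}{\rho}\quad\text{for }\rho_1\le\rho\le2\rho_1,
 \qquad \ke_{\bar g}\ge c_0\quad\text{in the rest of the tube}.
\end{equation}

\step{Step 2. The effect of a conformal factor.}
Let $q\ge0$ be a smooth function with compact support in $(0,\bar\rho)$. Put
$\varphi(\rho)=\int_\rho^{\bar\rho}q$ and $\widetilde g=e^{2\varphi}\bar g$.
The transformation law~\cite[Theorem~1.159]{Besse} gives
\[
 e^{2\varphi}K_{\widetilde g}(\sigma)\ge
 K_{\bar g}(\sigma)-\operatorname{tr}_\sigma\nabla^2\varphi-|d\varphi|^2,
\]
where the right-hand side is computed with $\bar g$. The Christoffel symbols
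of $\bar g$ are bounded, so
\[
 -\nabla^2\varphi=q'\,d\rho^2+\frac q\rho\,\Pi+O(q),
 \qquad \Pi=\sum_i dx_i^2-d\rho^2 .
\]
In the Euclidean metric, $\Pi$ is an orthogonal projection of corank two. Its
trace on any four-dimensional subspace is therefore at least $2$. For
$\bar g$-orthogonal planes we obtain
$\operatorname{tr}_\sigma\Pi+\eps\operatorname{tr}_{\sigma'}\Pi\ge
2\eps-O(\rho)$. Consequently
\begin{equation}\label{eq:conformal}
 e^{2\varphi}\ke_{\widetilde g}\ge
 \ke_{\bar g}+\frac{2\eps q}{\rho}-2(q')^--C_1(q+q^2),
\end{equation}
with a constant $C_1$ that depends neither on $\rho_1$ nor on $q$.

\step{Step 3. The choice of $q$.}
Put $Q=(C_0+1)/\eps$, and choose $0<\rho_0\le\bar\rho$ with
$C_1(1+Q)\rho_0\le\eps/2$ and $c_0\rho_0\le1$. For $\eta>0$ small enough, the
function $y(\rho)=\eta\,\bigl(1-\chi(3\rho/\rho_0)\bigr)\rho^{-\eps/4}$
satisfies
\[
 y'\ge-\frac{\eps y}{4\rho}-\frac{c_0}4 .
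\]
Let $\Theta$ be a smooth concave nondecreasing function on $[0,\infty)$ with
$\Theta(t)=t$ near $0$ and $\Theta(t)=Q$ for large $t$. Then
$0\le\Theta'\le1$ and $t\Theta'(t)\le\Theta(t)$. Since $y\to\infty$ as
$\rho\to0$, we can now fix $\rho_1$ so that $\Theta(y)=Q$ on $(0,2\rho_1]$. We
define
\[
 q(\rho)=\chi(2\rho/\rho_1)\,\Theta\bigl(y(\rho)\bigr).
\]
This function is supported in $(0,\rho_0)$, equals $Q$ on $[\rho_1,2\rho_1]$,
and satisfies
\[
 0\le q\le Q,\qquad q'\ge-\frac{\eps q}{4\rho}-\frac{c_0}{4}.
\]
Thus~\eqref{eq:conformal} yields
\[
 e^{2\varphi}\ke_{\widetilde g}\ge\ke_{\bar g}+\frac{\eps q}{\rho}-\frac{c_0}2 .
\]
By~\eqref{eq:interpolation}, the right-hand side is at least
$1/\rho-c_0/2>0$ for $\rho_1\le\rho\le2\rho_1$, and at least $c_0/2$ elsewhere
in the tube. Finally, $\widetilde g=g$ for $\rho\ge\rho_0$, while for
$\rho\le\rho_1/2$ the function $\varphi$ is constant and $\bar g=g_\circ$.
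\end{proof}

The lemma applies to each framing of $\gamma$, and the resulting tube is a
product in the coordinates of that framing. The handle therefore needs no
holonomy or framing parameter.

\section{A handle with positive weighted biorthogonal curvature}
\label{sec:handle}

\begin{theorem}\label{thm:handle}
Let $L>0$ and $0<\rho_-<\rho_+<\pi/2$. Regard
$[\rho_-,\rho_+]\times(\R/L\Z)$ as a collar of $\partial D^2$, with boundary
$\{\rho=\rho_+\}$. Then $D^2\times S^m$ carries a metric with $\ke>0$ that
equals the round tube~\eqref{eq:tube} on
$[\rho_-,\rho_+]\times(\R/L\Z)\times S^m$.
\end{theorem}

We assemble the handle from a cap, a twist, a neck and the given collar.

\subsection{Passages}

A \emph{passage} is a metric with $\ke>0$ on $I\times\R\times S^m$, where $I$
is a compact interval, with two properties. It is invariant under translations
of the coordinate $s\in\R$, and near each end of $I$ it has the
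form~\eqref{eq:warped} with
\begin{equation}\label{eq:ends}
 f\text{ constant},\qquad |h'|<1,\qquad h''<0 .
\end{equation}
The passage \emph{leads from $p_-$ to $p_+$} if $h'$ has the values $p_-$ and
$p_+$ at the left and the right end. We call it a \emph{rescaling} to multiply
the metric and the coordinate $s$ by positive constants. Rescalings do not
change $p_\pm$.

By Lemma~\ref{lem:warped}, every metric~\eqref{eq:warped} that
satisfies~\eqref{eq:ends} has $\ke>0$. For instance, the round tube over
$[\rho_-,\rho_+]$ is a passage from $\cos\rho_-$ to $\cos\rho_+$.

\begin{lemma}\label{lem:join}
Given passages from $p_0$ to $p_1$ and from $p_2$ to $p_3$ with $p_1>p_2$,
there is a passage from $p_0$ to $p_3$ that begins with the first and ends
with a rescaling of the second.
\end{lemma}

\begin{proof}
Near the two ends to be joined we use the coordinate $\tau$. There $b=0$ and
$\dot p<0$. Insert an interval between these ends. Since $p_1>p_2$, the
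function $p$ extends smoothly across it with $\dot p<0$. Extend $f$ and $h$
from the first passage by~\eqref{eq:pb} with $b=0$. The inserted piece
satisfies~\eqref{eq:ends}. At its far end, $f$ and $h$ match the corresponding
functions of the second passage up to constant factors, and a rescaling of the
second passage removes these factors.
\end{proof}

\subsection{The curvature of a rotational connection}

The next formula is a case of O'Neill's equations~\cite{ONeill}. For $m=2$
compare~\cite[Section~3]{CZprod}.

\begin{lemma}\label{lem:connection}
Let $A(r)$ be a smooth family of Killing fields on $S^m$ with $[A,A']=0$, and
put $F=A'$. Let $g$ be the metric on $I\times\R\times S^m$ for which the
spheres are round of radius one and the fields $e_1=\partial_r$,
$e_2=\partial_s+A$ are orthonormal and normal to the spheres. Then a
plane~\eqref{eq:plane} has curvature
\[
 K_g(\sigma)=|\omega|^2+\tfrac14\ip F{u_1}^2+\tfrac14\ip F{u_2}^2
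 -\tfrac34\mu^2|F|^2+\mu\ip{F'}{u_1}+3\mu\,\Phi(\omega),
\]
where $\Phi$ is the two-form $\Phi(X\wedge Y)=\ip{\nabla_XF}{Y}$ on $S^m$.
\end{lemma}

\begin{proof}
Let $X,Y$ be vector fields tangent to the spheres. The flows of $e_1$ and
$e_2$ map spheres isometrically to spheres, so the spheres are totally
geodesic. We have $[e_1,e_2]=F$, $[e_1,F]=F'$ and $[e_2,F]=0$. The Koszul
formula gives
\begin{gather*}
 \nabla_{e_i}e_i=0,\qquad \nabla_{e_1}e_2=-\nabla_{e_2}e_1=\tfrac12F,\\
 \nabla_Xe_1=-\tfrac12\ip FX e_2,\qquad \nabla_Xe_2=\tfrac12\ip FX e_1,
\end{gather*}
and $\nabla_{e_i}X=[e_i,X]+\nabla_Xe_i$. It follows that
\begin{gather*}
 R(e_1,e_2)e_1=-\tfrac12F'+\tfrac34|F|^2e_2,\qquad
 R(e_1,e_2)e_2=-\tfrac34|F|^2e_1,\\
 R(X,Y)e_2=\Phi(X\wedge Y)\,e_1 .
\end{gather*}
Moreover, the components of $R(X,e_i)e_i$ and $R(X,e_1)e_2$ tangent to the
sphere are $\frac14\ip FX F$ and $\frac12\nabla_XF$. Hence
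\begin{align*}
 \Sc(e_1\wedge e_2,e_1\wedge e_2)&=-\tfrac34|F|^2, &
 \Sc(e_1\wedge e_2,X\wedge Y)&=\Phi(X\wedge Y),\\
 \Sc(e_1\wedge e_2,e_1\wedge X)&=\tfrac12\ip{F'}X, &
 \Sc(e_1\wedge e_2,e_2\wedge X)&=0,\\
 \Sc(e_i\wedge X,e_i\wedge X)&=\tfrac14\ip FX^2, &
 \Sc(e_1\wedge X,e_2\wedge Y)&=\tfrac12\Phi(X\wedge Y).
\end{align*}
By the equations of Gauss and Codazzi, $\Sc$ is the inner product on
$\Lambda^2V$ and does not couple $\Lambda^2V$ to $e_i\wedge V$. We expand
$\Sc(\sigma,\sigma)$ and use $u_1\wedge u_2=\mu\omega$.
\end{proof}

\subsection{The twist}

\begin{lemma}\label{lem:twist}
For some $p_*\in(0,1)$ there is a passage from $-p_*$ to $p_*$.
\end{lemma}

\begin{proof}
\step{Step 1. The rotations.}
Let $X_1,\dots,X_N$, with $N=\binom{m+1}2$, be the Killing fields
$x_i\partial_k-x_k\partial_i$, $i<k$, on $S^m\subset\R^{m+1}$. We have
$|X_j|\le1$, and Lagrange's identity gives
\begin{equation}\label{eq:lagrange}
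 \sum_{j=1}^N X_j^\flat\otimes X_j^\flat=g_S .
\end{equation}
Fix a smooth function $\alpha_0$ with compact support in $(0,1)$ and
$\int(\alpha_0')^2=4$. For $T>0$ put $\ell=(N+1)T$ and
\[
 \alpha_j(r)=\sqrt T\,\alpha_0\Bigl(\frac{|r|}T-j\Bigr),\qquad
 A(r)=\sum_{j=1}^N\alpha_j(r)X_j .
\]
The $\alpha_j$ are even and have pairwise disjoint compact supports in
$(-\ell,\ell)$. In particular $[A,A']=0$. Moreover,
$\int_\R(\alpha_j')^2=8$ and $\int_\R(\alpha_j'')^2=O(T^{-2})$. We define
\[
 \beta(r)=\frac2{\eps^2}\sum_{j=1}^N\alpha_j''(r)^2+\frac1{2\ell},
\]
and we fix $T$ so large that $\int_0^\ell\beta<1$. Note that
\begin{equation}\label{eq:beta}
 \eps\beta-\frac2\eps\,|A''|^2\ge\frac{\eps}{2\ell}.
\end{equation}

\step{Step 2. The deformation of the sphere.}
For $1\le j\le N$ put
\[
 \psi_j(r)=\frac18\int_\R|r-t|\,\alpha_j'(t)^2\,dt .
\]
Then $\psi_j''=\frac14(\alpha_j')^2$. Since $(\alpha_j')^2$ is even and has
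integral $8$, we have $\psi_j(r)=|r|$ near $r=\pm\ell$. Let $\psi_0$ solve
$\psi_0''=\beta$ with $\psi_0(0)=\psi_0'(0)=0$, and consider the symmetric
two-tensors
\[
 \Psi(r)=\sum_{j=1}^N\psi_j(r)\,X_j^\flat\otimes X_j^\flat-\psi_0(r)\,g_S
\]
on $S^m$. As the supports of the $\alpha_j$ are disjoint,
\begin{equation}\label{eq:isotropic}
 \tfrac14\ip{A'}{u}^2-\Psi''(u,u)=\beta\,|u|^2\qquad\text{for all }u\in TS^m .
\end{equation}
By~\eqref{eq:lagrange}, near $r=\pm\ell$ we have $\Psi=\psi\,g_S$ with the
even function $\psi=|r|-\psi_0$, and
\begin{equation}\label{eq:psi}
 \psi''=-\beta<0,\qquad \psi'(\ell)=1-\int_0^\ell\beta>0 .
\end{equation}

\step{Step 3. Expansion of the curvature.}
For small parameters $a,c$, let $g_{a,c}$ be the metric on
$[-\ell,\ell]\times\R\times S^m$ for which the spheres carry the metrics
$g_S+2c\Psi(r)$, and $e_1=\partial_r$, $e_2=\partial_s+aA$ are orthonormal and
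normal to the spheres. We identify each tangent space isometrically with the
fixed Euclidean space $\R^2\oplus T_xS^m$, using $e_1,e_2$ and the map
$(I+2c\Psi)^{-1/2}$ on $T_xS^m$. The curvature then becomes a bilinear form
$\Sc_{a,c}$ that depends smoothly on $(a,c,r,x)$ and does not depend on $s$.
Therefore
\begin{equation}\label{eq:mixed}
 \Sc_{a,c}=\Sc_{a,0}+(\Sc_{0,c}-\Sc_{0,0})+O(|ac|),
\end{equation}
uniformly on the manifold.

The form $\Sc_{a,0}$ is given by Lemma~\ref{lem:connection} with $F=aA'$. The
metric $g_{0,c}$ is the product of the $s$-line with $dr^2+G_r$, where
$G_r=g_S+2c\Psi(r)$. Hence $\Sc_{0,c}-\Sc_{0,0}$ is $O(|c|)$, and it vanishes
whenever one of its arguments contains $e_2$. The radial curvatures of
$dr^2+G_r$ are $-\frac12G_r''+\frac14G_r'G_r^{-1}G_r'=-c\Psi''+O(c^2)$. For a
plane~\eqref{eq:plane} we get
\[
 (\Sc_{0,c}-\Sc_{0,0})(\sigma,\sigma)=-c\,\Psi''(u_1,u_1)+O(|c|\,|\omega|+c^2).
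\]

We now take $a>0$ and $g=g_{a,a^2}$. We insert both expressions
into~\eqref{eq:mixed}, drop the nonnegative term $\frac14a^2\ip{A'}{u_2}^2$,
and use~\eqref{eq:isotropic}. This gives
\begin{equation}\label{eq:expansion}
 K_g(\sigma)\ge|\omega|^2+a^2\beta|u_1|^2-a|A''|\,|\mu|
 -C\bigl(a|\mu|\,|\omega|+a^2\mu^2+a^2|\omega|+a^3\bigr).
\end{equation}
Here and below, $C$ denotes constants that are independent of $a$, of the
point and of the planes.

\step{Step 4. Positivity.}
Let $\sigma\perp\sigma'$. By Lemma~\ref{lem:planes}, each of
$|\mu|,|\mu'|,|\omega|,|\omega'|$ is at most $\sqrt\nu$, and
$|u_1|^2+|u_1'|^2\ge1-\nu$. Thus~\eqref{eq:expansion} implies
\[
 K_g(\sigma)+\eps K_g(\sigma')\ge
 \eps\nu+\eps a^2\beta(1-\nu)-2a|A''|\sqrt\nu
 -C\bigl(a\nu+a^2\sqrt\nu+a^3\bigr).
\]
We have $2a|A''|\sqrt\nu\le\frac\eps2\nu+\frac2\eps a^2|A''|^2$ and
$a^2\sqrt\nu\le a\nu+a^3$. Together with~\eqref{eq:beta}, this yields
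\[
 K_g(\sigma)+\eps K_g(\sigma')\ge
 \Bigl(\frac\eps2-Ca\Bigr)\nu+a^2\Bigl(\frac{\eps}{2\ell}-Ca\Bigr).
\]
Hence $\ke_g>0$ for all sufficiently small $a>0$.

\step{Step 5. The ends.}
Near $r=\pm\ell$ we have $A=0$, and $g$ is of the form~\eqref{eq:warped} with
$f=1$ and $h=\sqrt{1+2a^2\psi}$. By~\eqref{eq:psi}, for small $a$ the
conditions~\eqref{eq:ends} hold there, and $p_*=h'(\ell)=-h'(-\ell)$ is
positive.
\end{proof}

\subsection{The neck}

\begin{lemma}\label{lem:neck}
For all $p_-,p_+\in(0,1)$ there is a passage from $p_-$ to $p_+$.
\end{lemma}

\begin{proof}
Choose a smooth function $P\colon[0,1]\to(0,1)$ with $P(0)=p_-$ and
$P(1)=p_+$ whose derivative is negative at both endpoints. Choose a smooth
function $B\colon[0,1]\to[0,1]$ that vanishes near the endpoints and equals
one wherever $P'\ge0$. Put $\eta=\frac18\eps(1-\max P^2)$. We define a
metric~\eqref{eq:warped} on $0\le\tau\le T$ by~\eqref{eq:pb} with
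\[
 p(\tau)=P(\tau/T),\qquad b(\tau)=\eta\,B(\tau/T),
\]
where $T$ is so large that $|\dot b|\le\eta$ and $|\dot p|<\eps\eta\min P$.

By~\eqref{eq:tau} we have $h^2K_H^-\le3\eta$, $\eps h^2K_V\ge8\eta$ and
$K_2\ge0$. Lemma~\ref{lem:warped} therefore gives
\[
 h^2\ke_g\ge\min\bigl\{\eps(\dot p^{\,-}+bp),\,5\eta\bigr\}-\dot p^{\,+}.
\]
This is positive where $\dot p<0$. Where $\dot p\ge0$ we have $b=\eta$, and
the right-hand side equals $\eps\eta p-\dot p>0$. Near the ends, $b=0$ and
$\dot p<0$, so that~\eqref{eq:ends} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:handle}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:handle}}]
\step{Step 1. The outer part.}
Choose $p_+\in(\cos\rho_-,1)$. Using Lemma~\ref{lem:join} twice, we join three
passages: the twist from $-p_*$ to $p_*$, a neck from $p_*/2$ to $p_+$, and
the round tube over $[\rho_-,\rho_+]$. After a rescaling of the whole passage,
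its last piece is exactly~\eqref{eq:tube}. We then divide by the translation
$s\mapsto s+L$. The result is a metric with $\ke>0$ on
$I\times(\R/L\Z)\times S^m$ with the required collar at the right end.

\step{Step 2. The cap.}
Put $\theta=2\pi s/L$. Near the left end, the metric is
$dr^2+f_0^2\,d\theta^2+h(r)^2g_S$ with a constant $f_0>0$. We translate $r$ so
that this end is $r=2f_0$. There $h'=-p_*<0$ and $h''<0$. Hence $h'$ extends
smoothly over $[0,2f_0]$ in such a way that $h''<0$ and that $h'$ is a
negative multiple of $r$ near $r=0$. The resulting extension of $h$ is
positive, satisfies $-1<h'\le0$, and is a smooth function of $r^2$ near $0$.

Let $f$ be a smooth concave nondecreasing function on $[0,2f_0]$ with $f=r$
near $0$ and $f=f_0$ near $2f_0$. Then $dr^2+f^2d\theta^2+h^2g_S$ is a smooth
metric on the product of a disk with $S^m$, and it continues the metric of
Step~1 smoothly. By~\eqref{eq:eigenvalues} we have $K_H\ge0$ and $K_2\ge0$,
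so Lemma~\ref{lem:warped} gives
\[
 \ke\ge\eps\min\Bigl\{-\frac{h''}{h},\ \frac{1-h'^2}{h^2}\Bigr\}
 \qquad\text{for }0<r\le2f_0 .
\]
The right-hand side is continuous and positive on $[0,2f_0]$. Hence $\ke>0$
also over the center of the disk.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Surgery and handlebodies}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:surgery}}]
Take the Fermi coordinates of the given framing. By Lemma~\ref{lem:tube} we
may change $g$ inside $U$, keeping $\ke>0$, so that it equals
$\lambda^2g_\circ$ on a tube $\{\rho\le\rho_+\}\subset U$ for some constants
$\lambda>0$ and $\rho_+<\pi/2$. Choose $0<\rho_-<\rho_+$. We replace this tube
by the handle of Theorem~\ref{thm:handle}, with its metric multiplied by
$\lambda^2$. The two metrics coincide on $\{\rho_-\le\rho\le\rho_+\}$, so the
new metric is smooth and has $\ke>0$. The gluing map is the identity of
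$(\R/L\Z)\times S^m$ in the chosen coordinates. We have therefore performed
the surgery with the given framing.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:handlebody}}]
We may assume that $W$ has a single zero-handle and that the two-handles are
attached last, along disjoint circles. The boundary of the union of the
zero-handle and the one-handles is $S^n$ or a connected sum as in
Lemma~\ref{lem:sums}. Each two-handle changes the boundary by one surgery
along a framed circle, so Theorem~\ref{thm:surgery} proves the first
assertion.

For~(a), the disk bundle over a surface has one handle of index $j$ over each
$j$-handle of the surface. For~(b), by Barden's classification~\cite{Barden}
such a manifold is $S^5$ or a connected sum of linear $S^3$-bundles over
$S^2$. It thus bounds a six-manifold built from one zero-handle and some
two-handles.
\end{proof}

\subsection{Complexes of bounded degree}

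The following fact is folklore, and we include a proof.

\begin{lemma}\label{lem:degree}
There is an integer $d$ such that every countable group $\Gamma$ is the
fundamental group of a connected simplicial complex of dimension at most two
in which every vertex lies on at most $d$ edges. If $\Gamma$ is finitely
presented, the complex can be taken finite.
\end{lemma}

\begin{proof}
Choose a countable presentation of $\Gamma$ without trivial relators. Let $G$
be a ladder graph with one square hole for each generator. Its vertices have
degree at most three, and $\pi_1(G)$ is free on the generators. Regard
$G\times[0,\infty)$ as a square complex with vertices at integer heights.

Represent a relator by a closed edge path $v_0,v_1,\dots,v_l=v_0$ in $G$.
Given an integer $t\ge0$, consider the staircase
\[
 (v_0,t),\ (v_1,t),\ (v_1,t+1),\ (v_2,t+1),\ \dots,\ (v_l,t+l-1),\ (v_l,t+l),
\]
and close it up by descending along $\{v_0\}\times[t,t+l]$. This loop
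represents the same relator and visits no vertex more than twice. We use
disjoint intervals $[t,t+l]$ for different relators. Along each loop we attach
a polygon, cut into triangles by a zigzag of diagonals, so that each corner of
the polygon meets at most two diagonals.

The resulting complex has fundamental group $\Gamma$, and its two-cells are
triangles and squares. The number of cells at a vertex, counted with
multiplicity, is bounded by an absolute constant. Its second barycentric
subdivision is the required simplicial complex. For a finite presentation,
$G$ is finite, and we replace $[0,\infty)$ by a bounded interval.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realization}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:realization}}]
\step{Step 1. Two fixed manifolds.}
Let $d$ be as in Lemma~\ref{lem:degree}. Let $M_0$ be the connected sum of
$2d$ copies of $S^1\times S^{n-1}$ and one copy of the nonorientable
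$S^{n-1}$-bundle over $S^1$. Its fundamental group is the free group on
generators $x_1,\dots,x_{2d},y$, where $y$ comes from the last summand. The
orientation character counts the letters $y^{\pm1}$ modulo two. By
Lemma~\ref{lem:sums}, $M_0$ has a metric with $\ke>0$.

Let $\mathcal W$ be the finite set of words
\begin{equation}\label{eq:words}
 x_i,\qquad x_i^2,\qquad y^2,\qquad x_iyx_i^{-1}y^{-1},\qquad x_ix_jx_k
 \qquad(1\le i,j,k\le2d).
\end{equation}
We represent the words $u\in\mathcal W$ by pairwise disjoint embedded circles
$\gamma_u\subset M_0$, with pairwise disjoint tubular neighborhoods $U_u$.
These circles preserve orientation, so they have normal framings. We apply
Theorem~\ref{thm:surgery} to each $\gamma_u$, inside a smaller tube with
compact closure in $U_u$. This replaces $U_u$ by a piece $U_u'$ and produces a
closed Riemannian manifold $M_1$ with $\ke>0$. After multiplying both metrics
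by the same constant, we have $\ke\ge1$ on $M_0$ and on $M_1$. These choices
depend only on $n$ and $\eps$.

\step{Step 2. A covering associated with $(\Gamma,w)$.}
Let $X$ be a complex for $\Gamma$ as in Lemma~\ref{lem:degree}, and let $\xi$
be a simplicial one-cocycle with values in $\Z/2$ that represents $w$. Each
edge of $X$ meets at most $2d-2$ other edges. We can therefore color the edges
with $1,\dots,2d$ so that edges with a common vertex have different colors.

Let $\pi_1(M_0)$ act from the right on $\Omega=X^{(0)}\times\Z/2$ by
$(v,z)\,y=(v,z+1)$ and
\[
 (v,z)\,x_i=
 \begin{cases}
 (v',\,z+\xi(vv'))&\text{if $vv'$ is an edge of color $i$},\\
 (v,z)&\text{if no edge at $v$ has color $i$}.
 \end{cases}
\]
This action is transitive. All generators act as involutions, and the action
of $y$ commutes with that of each $x_i$. The action defines a connected
covering $\widehat M$ of $M_0$. It also defines a connected covering
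$\widehat G$, with vertex set $\Omega$, of the bouquet of circles labeled by
the generators, and $\pi_1(\widehat M)=\pi_1(\widehat G)$. The projection
$\Omega\to X^{(0)}$ extends to a map $\pi\colon\widehat G\to X^{(1)}$ that
collapses the $y$-edges and the edges with only one endpoint.

We select two families of loops in $\widehat G$. The first consists of all
closed lifts of the words of the first four types in~\eqref{eq:words}. The
second contains one loop for each triangle of $X$. Choose a vertex $v$ of the
triangle, let $i,j,k$ be the colors read around its boundary from $v$, and
take the lift of $x_ix_jx_k$ that starts at $(v,0)$. This lift is closed
because $\xi$ is a cocycle.

\step{Step 3. The quotient group.}
The map $\pi$ sends the loops of the first family to null-homotopic loops in
$X^{(1)}$. Attach disks along these loops. The preimage in $\widehat G$ of a
vertex of $X$ becomes simply connected, because of the disks for $x_i$ and
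$y^2$. There are four edges over each edge of $X$. Once the preimages of the
vertices are contracted, these four become homotopic to each other, because of
the disks for $x_i^2$ and $x_iyx_i^{-1}y^{-1}$. Hence $\pi$ identifies the
quotient of $\pi_1(\widehat G)$ by the first family with $\pi_1(X^{(1)})$.

The second family is mapped to the boundaries of the triangles. The quotient
by both families is therefore $\pi_1(X)=\Gamma$. Along a closed edge path in
$\widehat G$ the coordinate $z$ returns to its initial value. The number of
$y$-edges in the path is thus congruent modulo two to the value of $\xi$ on
its image. So the orientation character of $\widehat M$ descends to $w$.

\step{Step 4. Surgery and the uniform bounds.}
The closed lifts of a word $u$ to $\widehat G$, distinguished by their initial
vertices, correspond to the circles in $\widehat M$ that cover $\gamma_u$ with
degree one. Corresponding loops define the same conjugacy class in the
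fundamental group. The selected loops thus determine a locally finite family
of disjoint tubes in $\widehat M$, each of which is mapped isometrically onto
some $U_u$. We replace each of these tubes by a copy of $U_u'$, and we call
the resulting Riemannian manifold $(M,g)$.

Since $n\ge4$, removing the core circles does not change the fundamental
group. By van Kampen's theorem, inserting $D^2\times S^{n-2}$ kills exactly
the class of the core circle. By Step~3, $M$ has fundamental group $\Gamma$
and orientation character $w$. If $\Gamma$ is finitely presented, we take $X$
finite. Then $\Omega$ is finite and $M$ is closed.

Choose $\iota>0$ smaller than the injectivity radii of $M_0$ and $M_1$, and so
small that in $M_1$ the $3\iota$-neighborhood of each modified region lies in
the corresponding $U_u'$. A ball of radius $\iota$ in $M$ either lies in a
copy of some $U_u'$ or misses all modified regions. In the first case it is
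isometric to a ball of radius $\iota$ in $M_1$, and in the second case to such
a ball in $M_0$. Hence $(M,g)$ is complete, $\operatorname{inj}(M,g)\ge\iota$
and $\ke_g\ge1$. Moreover, $|K_g|$ is at most the maximum of $|K|$ on $M_0$
and $M_1$. None of these bounds depends on $(\Gamma,w)$.
\end{proof}

\section{Surgery along two-spheres and open questions}\label{sec:discussion}

\subsection{Surgery along two-spheres}

For an orthonormal basis $e_1,\dots,e_n$, write $K_{ij}$ for the curvature of
the plane spanned by $e_i$ and $e_j$, and put
\[
 \mathcal C_3=\sum_{i=1}^3\sum_{j=i+1}^nK_{ij}.
\]
Brendle, Hirsch and Johne~\cite{BHJ} proved that, for $4\le n\le7$, the
product of $T^3$ with a closed orientable $(n-3)$-manifold has no metric for
which $\mathcal C_3>0$ in all orthonormal bases.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:two-spheres}}]
Suppose that $k^1_g>0$. Let $\kappa$ be the average of the $K_{ij}$ with
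$i<j\le3$, and let $\kappa'$ be the average of the $K_{il}$ with $i\le3<l$.
Averaging the inequalities $K_{ij}+K_{kl}>0$ with $\{i,j,k\}=\{1,2,3\}$ and
$l>3$ gives $\kappa+\kappa'>0$. If $n\ge5$, averaging $K_{il}+K_{jl'}>0$ over
distinct $i,j\le3$ and distinct $l,l'>3$ gives $\kappa'>0$. Therefore
\[
 \mathcal C_3=3(\kappa+\kappa')+3(n-4)\kappa'>0 ,
\]
and the theorem just quoted excludes $T^3\times S^{n-3}$.

A handle decomposition of $T^3$ with a single three-handle shows that
$T^3\times D^{n-2}$ is the union of one three-handle and a connected manifold
$W$ built from handles of index at most two. Thus $T^3\times S^{n-3}$ arises
from $\partial W$ by surgery along a two-sphere, and
Corollary~\ref{cor:handlebody} applies to $\partial W$.
\end{proof}

\subsection{Open questions}

\step{Positive scalar curvature in dimension four.}
It remains open whether every closed four-manifold of positive scalar
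curvature admits positive biorthogonal curvature. We also know of no closed
manifold that admits a metric with $k^1_g>0$ but, for some $\eps>0$, no metric
with $\ke_g>0$.

\step{The optimal pinching constant.}
Let $\delta_*$ be the supremum of the constants $\delta$ for which
Corollary~\ref{cor:pinching} holds. Together with~\cite{Seaman91,CTZ}, that
corollary gives $0<\delta_*\le\frac14$. Our proof yields no useful numerical
lower bound, and the value of $\delta_*$ is unknown.

\step{Two-spheres in high dimensions.}
The restriction $n\le7$ in Proposition~\ref{prop:two-spheres} is inherited
from~\cite{BHJ}. We do not know whether $T^3\times S^{n-3}$ can have positive
biorthogonal curvature for some $n\ge8$.

\begin{thebibliography}{99}
\raggedright

\bibitem{BarHanke}
C.~B\"ar and B.~Hanke, \emph{Local flexibility for open partial differential
relations}, Comm. Pure Appl. Math. \textbf{75} (2022), 1377--1415.

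\bibitem{Barden}
D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2)
\textbf{82} (1965), 365--385.

\bibitem{Besse}
A.~L.~Besse, \emph{Einstein Manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{Bettiol14}
R.~G.~Bettiol, \emph{Positive biorthogonal curvature on $S^2\times S^2$},
Proc. Amer. Math. Soc. \textbf{142} (2014), 4341--4353.

\bibitem{Bettiol17}
R.~G.~Bettiol, \emph{Four-dimensional manifolds with positive biorthogonal
curvature}, Asian J. Math. \textbf{21} (2017), 391--396.

\bibitem{BHJ}
S.~Brendle, S.~Hirsch, and F.~Johne, \emph{A generalization of Geroch's
conjecture}, Comm. Pure Appl. Math. \textbf{77} (2024), 441--456.

\bibitem{Carr88}
R.~Carr, \emph{Construction of manifolds of positive scalar curvature},
Trans. Amer. Math. Soc. \textbf{307} (1988), 63--74.

\bibitem{CTZ}
B.-L.~Chen, S.-H.~Tang, and X.-P.~Zhu, \emph{Complete classification of
compact four-manifolds with positive isotropic curvature}, J. Differential
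Geom. \textbf{91} (2012), 41--80.

\bibitem{ChenYZhang}
H.~Chen and Y.~Zhang, \emph{Metrics with positive Ricci eigenvalue sums on
$\mathbb T^k\times\mathbb S^m$}, preprint, 2026, arXiv:2609.15814.

\bibitem{CZprod}
Z.~Chen and H.~Zhang, \emph{Positive biorthogonal curvature on $S^2$-bundles
over closed surfaces}, preprint, 2026, arXiv:2609.08119.

\bibitem{CZ}
Z.~Chen and H.~Zhang, \emph{Fundamental groups of closed four-manifolds with
positive biorthogonal curvature}, preprint, 2026, arXiv:2611.20037.

\bibitem{CR14}
E.~Costa and E.~Ribeiro Jr., \emph{Four-dimensional compact manifolds with
nonnegative biorthogonal curvature}, Michigan Math. J. \textbf{63} (2014),
747--761.

\bibitem{GL80}
M.~Gromov and H.~B.~Lawson, Jr., \emph{The classification of simply connected
manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{111}
(1980), 423--434.

\bibitem{Hoelzel}
S.~Hoelzel, \emph{Surgery stable curvature conditions}, Math. Ann.
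\textbf{365} (2016), 13--47.

\bibitem{ONeill}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math.
J. \textbf{13} (1966), 459--469.

\bibitem{SY79}
R.~Schoen and S.-T.~Yau, \emph{On the structure of manifolds with positive
scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{Seaman91}
W.~Seaman, \emph{Orthogonally pinched curvature tensors and applications},
Math. Scand. \textbf{69} (1991), 5--14.

\bibitem{ShaYang}
J.-P.~Sha and D.~Yang, \emph{Positive Ricci curvature on the connected sums of
$S^n\times S^m$}, J. Differential Geom. \textbf{33} (1991), 127--137.

\bibitem{ST}
B.~Stupovski and R.~Torres, \emph{Existence of Riemannian metrics with
positive biorthogonal curvature on simply connected $5$-manifolds}, 2020,
arXiv:2007.08671.

\bibitem{Sung}
C.~Sung, \emph{Surgery, curvature, and minimal volume}, Ann. Global Anal.
Geom. \textbf{26} (2004), 209--229.

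\end{thebibliography}
\end{document}
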